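\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\rm H}}

\begin{document}

\title[Inhomogeneous fractal percolations]{Projections of inhomogeneous fractal percolations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^2$ be a fractal percolation built with arbitrary positive
retention probabilities. We prove that if $E$ has Hausdorff dimension greater
than $1$, then almost surely its orthogonal projection in \textbf{every}
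direction of irrational slope, its radial projection from \textbf{every}
center and its distance set from \textbf{every} point contain intervals. This
removes the hypothesis known as Condition A from the theorems of Rams and
Simon. The exceptional slopes lie in a closed set of rationals, and there can
be infinitely many of them. For the random Sierpi\'nski carpet we lower the
threshold for radial projections and distance sets from $1/2$ to the optimal
value $3/8$. We also treat all $C^1$ functions simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

Think of a cloud of random dust which, at every scale, is denser in some
places than in others. From a few special angles its thin places line up, and
its shadow is full of holes. We show that nothing else can go wrong: once the
dust has dimension greater than one, the shadow has a solid piece whenever the
slope of the light is \textbf{irrational}.

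\medskip

The dust is the fractal percolation of Mandelbrot \cite{Man}. The unit square
is cut into an $M\times M$ grid, the cell in position $(i,j)$ survives with
probability $p_{i,j}$, and the same is done, independently, inside each
survivor. The model is \emph{homogeneous} if all the $p_{i,j}$ are equal. The
limit set $E$, when it is not empty, has dimension greater than $1$ exactly
when $\sum p_{i,j}>M$. Marstrand's theorem \cite{Mar} then gives projections
of positive length in almost every direction.

Falconer and Grimmett \cite{FG} studied intervals in the two coordinate
projections. Rams and Simon \cite{RS1} introduced a condition on the
probabilities and on a direction, called Condition A. They proved that if it
holds in every non-coordinate direction, then almost surely all the
corresponding orthogonal projections, all radial projections and all pinned
distance sets of $E$ contain intervals. They verified the condition when every
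$p_{i,j}$ exceeds $1/M$, and for a family of examples which includes the random
Sierpi\'nski carpet with parameter $p>1/2$. For the homogeneous model much more
is now known: see \cite{RS2} for smooth images, Peres and Rams \cite{PR} for
H\"older densities of projected measures, and Shmerkin and Suomala \cite{SSu}
for a general theory that covers polynomial maps.

The inhomogeneous model behaves differently. Simon and V\'ag\'o \cite{SV1,SV2}
showed that a projection with rational slope may contain no interval although
$\dimH E>1$. Rational slopes lead to products of finitely many matrices, and
were studied further by Orgov\'anyi and Simon \cite{OS}. The preprint
\cite{SV1} also announced intervals in the distance sets and in all directions
whose slope is neither rational nor Liouville. Its argument replaces unequal
weights by their maximum inside a signed sum (between (4.1) and (4.3) there).
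In the later survey \cite{SV2} by the same authors, the existence of intervals
outside a zero-dimensional set of directions appears only as the consequence of
a conjecture. We use nothing from these two papers.

\medskip

\textbf{Our main conclusion} is that for positive $p_{i,j}$ the inequality
$\sum p_{i,j}>M$ alone implies Condition A for every irrational slope,
Liouville slopes included. So for these models the conclusion predicted in
\cite{SV2} holds with a closed countable exceptional set, and radial
projections and distance sets need no hypothesis besides the dimension. If some
$p_{i,j}$ vanish, we show that outside a zero-dimensional set of slopes
Condition A depends only on \emph{which} of them vanish. This gives the
predicted conclusion for the random Sierpi\'nski carpet for all $p>3/8$. We do
not decide which patterns of zeros satisfy the condition; that is a problem
about deterministic carpets.

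Condition A is a lower bound for the mass near \emph{every} line of a given
slope. Upper bounds of this kind follow from Shmerkin's theorem on $L^q$
dimensions \cite{Sh}. We obtain the lower bound by applying Hochman's inverse
theorem for entropy \cite{H} to measures that live on the set of the worst
lines, and then deforming the probabilities.

\medskip

\textbf{Outline.} Section \ref{sec:results} contains the definitions and the
theorems, and Section \ref{sec:self} two consequences of statistical
self-similarity. Section \ref{sec:growth} is deterministic and is the core of
the paper: it proves Theorem \ref{thm:growth} and gives examples. Section
\ref{sec:smooth} returns to the random set and proves Theorem
\ref{thm:smooth}. Theorems \ref{thm:main} and \ref{thm:zeros} are deduced in
Section \ref{sec:final}.

\section{Notation and results}\label{sec:results}

\subsection{Mandelbrot percolation}

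Fix $M\ge2$, the alphabet $\Sigma=\{0,\dots,M-1\}^2$ and an array
$\mathbf p=(p_d)_{d\in\Sigma}$ of numbers in $[0,1]$. Logarithms and entropies
are taken to base $M$. Throughout the paper we assume that
\begin{equation}\label{eq:s}
s:=\log\sum_{d\in\Sigma}p_d>1 .
\end{equation}
Let $K=[0,1]^2$. For a word $w=(i_1,j_1)\dots(i_n,j_n)\in\Sigma^n$ put
\[
a_w=\sum_{k=1}^n i_kM^{n-k},\qquad b_w=\sum_{k=1}^n j_kM^{n-k},\qquad
p_w=\prod_{k=1}^n p_{i_k,j_k},
\]
\[
o_w=M^{-n}(a_w,b_w),\qquad \varphi_w(z)=o_w+M^{-n}z,\qquad K_w=\varphi_w(K).
\]
A word is \emph{admissible} if $p_w>0$, and $p_{\min}$ is the least nonzero
$p_d$. The \emph{supporting carpet} is the model obtained by replacing every
nonzero $p_d$ by $1$.

Attach to each nonempty word an independent coin, which shows heads with
probability $p_d$ if the word ends in $d$. A word is \emph{retained} if the
coins of all its nonempty prefixes show heads. With $\mathcal E_n$ the set of
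retained words of length $n$, the fractal percolation is
\[
E=\bigcap_{n\ge1}\ \bigcup_{w\in\mathcal E_n}K_w .
\]
It is nonempty with positive probability, and on that event $\dimH E=s$ almost
surely \cite{F,MW}.

\subsection{Projections}

Up to a linear change of the target, the orthogonal projections in
non-coordinate directions are the maps
\[
\pi_\beta(x,y)=\beta x+y,\qquad \beta\in\R\setminus\{0\}.
\]
For $t\in\R^2$, the radial projection ${\rm Proj}_t(E)$ is the set of
directions of the vectors $z-t$ with $z\in E\setminus\{t\}$, and the co-radial
projection is ${\rm CProj}_t(E)=\{|z-t|:z\in E\}$. Intervals always have
positive length, and $|\cdot|$ also denotes Lebesgue measure on $\R$.

Fix $\beta$ and put $\Delta=\pi_\beta(K)$. For $w\in\Sigma^n$ let
\[
c_w=\beta a_w+b_w,\qquad \psi_w(x)=M^nx-c_w .
\]
Then $\psi_w$ maps $\pi_\beta(K_w)$ onto $\Delta$, and
$\psi_{wv}=\psi_v\circ\psi_w$. The number $\psi_w(x)$ is the position of the
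line $\pi_\beta^{-1}(x)$ relative to $K_w$. Given closed intervals $I,J$ with
\begin{equation}\label{eq:IJ}
I\subset{\rm int}\,J,\qquad J\subset{\rm int}\,\Delta,
\end{equation}
define
\[
Z_n(x)=\sum_{w\in\Sigma^n}p_w\ind_I(\psi_w(x)),\qquad
\zeta_n=\min_{x\in J}Z_n(x).
\]
Thus $Z_n(x)$ is the expected number of retained squares of level $n$ which the
line crosses in a position from $I$. Directly from the definition,
\begin{equation}\label{eq:cocycle}
Z_{n+m}(x)=\sum_{w\in\Sigma^n}p_wZ_m(\psi_w(x))\ge Z_n(x)\,\zeta_m,
\qquad \zeta_{n+m}\ge\zeta_n\zeta_m .
\end{equation}

\begin{definition}[\cite{RS1}]
\textbf{Condition A($\beta$)} holds if $\zeta_r\ge2$ for some $r\ge1$ and some
$I,J$ satisfying \eqref{eq:IJ}.
\end{definition}

In \cite{RS1} the condition is indexed by the angle, $\Delta$ is identified
with a diagonal of $K$, and $Z_n$ is written $F^n\ind_I$. We measure its
strength by
\[
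\lambda(\beta)=\sup_{I,J,r}\ \frac1r\log\zeta_r .
\]
By \eqref{eq:cocycle}, A($\beta$) is equivalent to $\lambda(\beta)>0$. Since
$|J|\zeta_r\le\int Z_r=|I|M^{(s-1)r}$, we always have $\lambda(\beta)\le s-1$.

\subsection{Results}

Recall the standing assumption \eqref{eq:s}.

\begin{theorem}\label{thm:main}
Suppose that all $p_d$ are positive. There is a closed set $\Theta\subset\R$,
contained in $\Q$ and depending only on $\mathbf p$, such that
{\rm A($\beta$)} holds for all $\beta\notin\Theta$. Almost surely, if
$E\neq\emptyset$ then
\begin{itemize}
\item[i)] $\pi_\beta(E)$ contains an interval for every $\beta\notin\Theta$, in
particular for every irrational $\beta$;
\item[ii)] ${\rm Proj}_t(E)$ and ${\rm CProj}_t(E)$ contain intervals for every
$t\in\R^2$.
\end{itemize}
\end{theorem}

For $s<1$ all these images have dimension less than $1$. In Section
\ref{sec:examples} we give a model with positive $p_d$ and $s>1$ in which
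infinitely many orthogonal projections contain no interval.

The next theorem allows zero probabilities.

\begin{theorem}\label{thm:zeros}
Suppose that the supporting carpet satisfies {\rm A($\beta$)} for all
$\beta\ne0$. Then the conclusions of Theorem \ref{thm:main} hold with a closed
set $\Theta$ of Hausdorff dimension zero, which may now contain irrational
numbers. This applies to the random Sierpi\'nski carpet ($M=3$, $p_{1,1}=0$,
all other $p_d=p$) for every $p>3/8$.
\end{theorem}

Both theorems come from an exact computation of $\lambda(\beta)$. It says that
the worst line has the same growth rate as the average over all lines.

\begin{theorem}\label{thm:growth}
\leavevmode
\begin{itemize}
\item[i)] If all $p_d$ are positive, then $\lambda(\beta)=s-1$ for every
irrational $\beta$.
\item[ii)] For any $\mathbf p$ there is a set $\mathcal N\subset\R$ of Hausdorff
dimension zero such that $\lambda(\beta)=s-1$ whenever $\beta\notin\mathcal N$
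and the supporting carpet satisfies {\rm A($\beta$)}.
\end{itemize}
\end{theorem}

The hypothesis on the carpet in ii) is necessary, because $Z_n$ is monotone in
$\mathbf p$. Our last theorem turns a bound on $\lambda$ into intervals, for
all $C^1$ functions at once.

\begin{theorem}\label{thm:smooth}
Almost surely the following holds for every $z\in E$ and every real $C^1$
function $f$, defined near $z$, whose two partial derivatives at $z$ are
nonzero. If
\[
0<\tau<\lambda\big(\partial_xf(z)/\partial_yf(z)\big),
\]
then the set $\{y:\dimH(E\cap f^{-1}(y))\ge\tau\}$ contains an interval.
\end{theorem}

In the situations of Theorem \ref{thm:growth} any $\tau<s-1$ is allowed. The
number $s-1$ cannot be increased, since almost every level set of a Lipschitz
function meets $E$ in dimension at most $s-1$.

\section{Statistical self-similarity}\label{sec:self}

For a word $w$, the coins of the words $wv$ with $v$ nonempty form a copy of
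the whole construction. It is independent of the coins of length at most $|w|$,
and distinct words of the same length give independent copies. Let $E^w$ be the
limit set of this copy. If $w$ is retained then $\varphi_w(E^w)\subset E$.
Given an event $\mathcal G$, we say that $w$ \emph{has property $\mathcal G$}
if $\mathcal G$ occurs for the copy below $w$. The following is a form of the
zero-one argument of \cite{FG,RS1}.

\begin{lemma}\label{lem:01}
Let $\PP(\mathcal G)>0$. Almost surely, every neighbourhood of every point of
$E$ contains a square $K_w$ such that $w$ is retained and has property
$\mathcal G$.
\end{lemma}

\begin{proof}
Let $\mathcal G'$ be the event that some retained word has property
$\mathcal G$. Given the first $n$ levels, its probability is at least
$\PP(\mathcal G)$ whenever $\mathcal E_n\ne\emptyset$. By L\'evy's zero-one law,
$\mathcal G'$ holds almost surely on $\{E\neq\emptyset\}$. Almost surely the
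same is true for the copies below all words $u$ at once. By K\"onig's lemma,
each $z\in E$ lies in squares $K_u$ with $u$ retained, arbitrarily long, and
$E^u\neq\emptyset$. The lemma follows.
\end{proof}

We will also group levels into blocks. The numbers $(p_w)_{w\in\Sigma^r}$ form
an array $\mathbf p^{\otimes r}$ in base $M^r$. It has the same $s$, and its
$Z_n$ is the $Z_{rn}$ of $\mathbf p$. Hence, if $\lambda(\beta)=s-1$ for
$\mathbf p^{\otimes r}$, then $\lambda(\beta)=s-1$ for $\mathbf p$.

\section{Proof of Theorem \ref{thm:growth}}\label{sec:growth}

\subsection{Ideas}

The proof has three parts. First we show that a positive proportion of lines
have growth rate close to $s-1$. We call this Condition T.

Next we prove a dichotomy: the growth rate $\Lambda$ of the worst line is
either $s-1$ or at most $0$. Suppose it is in between. If a line is among the
worst for $2n$ steps, then its positions in most of the level $n$ squares on it
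are among the worst for $n$ steps. As the line moves a little, these positions
move together by a translation. There are exponentially many of them because
$\Lambda>0$, and they are distinct because $\beta$ is irrational. So the set of
the worst positions is almost invariant under many translations. The inverse
theorem then makes it look like Lebesgue measure on a positive fraction of the
scales. On these scales Condition T gives growth faster than $\Lambda$, which
is impossible. The use of subadditivity and of the inverse theorem follows the
pattern of \cite{H,Sh}, but we apply it to the worst lines and not to the
self-similar measure.

The dichotomy assumes $\Lambda>0$, which is Condition A itself. To get around
this we move the probabilities in small steps from the supporting carpet to
$\mathbf p$. The rate is positive at the start and changes little in each step,
so it never crosses the gap between $s-1$ and $0$.

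\subsection{Three known theorems}

The dimension of a measure is the infimum of the Hausdorff dimensions of sets
of positive measure.

\begin{fact}[Hochman {\cite[Theorem 1.1]{H}}]\label{fact:dim}
Let $\nu$ be the self-similar measure on $\R$ defined by maps
$g_d(x)=(x+c_d)/M$ and a probability vector of entropy at least $1$. Suppose
that for some $c>0$ and infinitely many $n$, the images of $0$ under distinct
compositions of $n$ of the maps are at least $c^n$ apart. Then $\nu$ has
dimension $1$. In particular, its entropy with respect to the $M$-adic
intervals of level $n$ is $n-o(n)$.
\end{fact}

\begin{fact}[Shmerkin and Solomyak {\cite[Theorem B]{SSo}}]\label{fact:ac}
Let $\nu$ be a planar self-similar measure of dimension greater than $1$,
defined by similarities $z\mapsto\varrho z+e_i$ with a common ratio and with
the strong separation condition. Then $\pi_\beta\nu$ is absolutely continuous
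for all $\beta$ outside a set of Hausdorff dimension zero.
\end{fact}

Let $\D_k$ be the partition of $\R$ into dyadic intervals of length $2^{-k}$.
Write $H(\theta,\D_k)$ for the entropy of a probability measure $\theta$, and
$\theta_Q$ for $\theta$ conditioned on $Q$.

\begin{fact}[Hochman {\cite[Theorem 2.7]{H}}]\label{fact:inverse}
Fix a bounded interval, $\eps>0$ and an integer $\ell\ge2$. There is $\gamma>0$
such that the following holds for all large $N$. If $\theta,\sigma$ are
probability measures on the interval and
\[
H(\theta*\sigma,\D_N)<H(\theta,\D_N)+\gamma N,
\]
then there are disjoint sets $\mathcal U,\mathcal A\subset\{1,\dots,N\}$ with
$\#(\mathcal U\cup\mathcal A)>(1-\eps)N$ such that
\begin{itemize}
\item for $k\in\mathcal U$, the intervals $Q\in\D_k$ with
$H(\theta_Q,\D_{k+\ell})>(1-\eps)\log2^\ell$ have total $\theta$-mass greater
than $1-\eps$;
\item for $k\in\mathcal A$, the intervals $Q\in\D_k$ with
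$H(\sigma_Q,\D_{k+\ell})<\eps\log2^\ell$ have total $\sigma$-mass greater than
$1-\eps$.
\end{itemize}
\end{fact}

In \cite{H} the interval is $[0,1]$. The general case follows by an integer
translation and a dilation by a power of $2$, which shift the levels by a
constant.

Irrationality enters through the following observation; compare
\cite[Theorem 1.6]{H}. Call $n$ \emph{separated} if
$|c_w-c_{w'}|\ge\frac12M^{-n-1}$ for all distinct $w,w'\in\Sigma^n$.

\begin{lemma}\label{lem:sep}
If $\beta$ is irrational, then infinitely many $n$ are separated.
\end{lemma}

\begin{proof}
Let $q$ be a large denominator of a continued fraction convergent of $\beta$.
By the best approximation property, $|a\beta+b|\ge1/(2q)$ for all integer pairs
$(a,b)\ne(0,0)$ with $|a|<q$. So the $n$ with $M^n\le q<M^{n+1}$ is separated.
\end{proof}

\subsection{Condition T}

For an integer $k$ put
\[
W_n(k)=\sum_{w\in\Sigma^n:\ \lfloor c_w\rfloor=k}p_w .
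\]

\begin{definition}
\textbf{Condition T($\beta$)} holds if for every $\lambda'<s-1$ there is $c>0$
such that, for infinitely many $n$, at least $cM^n$ integers $k$ satisfy
$W_n(k)\ge M^{\lambda'n}$.
\end{definition}

\begin{lemma}\label{lem:Tpos}
If all $p_d$ are positive, then {\rm T($\beta$)} holds for every irrational
$\beta$.
\end{lemma}

\begin{proof}
We first find $M^{n-o(n)}$ good integers. Then we enlarge this set by changing
a few digits, as in the blowing-up lemma of information theory \cite{AGK}.

1. Put $q_d=p_dM^{-s}$. This probability vector has entropy at least $s>1$,
because $q_d\le M^{-s}$. Let $\mu$ be the self-similar measure defined by the
maps $\varphi_d$ and the weights $q_d$. By Lemma \ref{lem:sep}, Fact
\ref{fact:dim} applies to $\pi_\beta\mu$. Choose $w\in\Sigma^n$ with
probability $q_w=p_wM^{-sn}$, and let
\[
\xi(w)=\lfloor c_w\rfloor \bmod M^n\in\{0,\dots,M^n-1\}.
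\]
As $|c_w|\le(1+|\beta|)M^n$, the value $\xi(w)$ leaves only $O(1)$
possibilities for $\lfloor c_w\rfloor$, and hence for
$\lfloor M^n\pi_\beta(z)\rfloor$ with $z\in K_w$. Therefore $\xi$ has entropy
$n-o(n)$.

2. Fix $\eps>0$. Write $b_w=\sum_{j=0}^{n-1}b^{(j)}M^j$ in base $M$. Call an
index $j\ge\ell$ \emph{flat} if the digits $b^{(j-\ell)},\dots,b^{(j-1)}$ are
all $0$ or are all $M-1$. The digits are independent, identically distributed
and not deterministic. So we can fix $\ell$ such that each index is flat with
probability at most $\eps/4$. Call $w$ \emph{regular} if at most $\eps n$
indices $j<n$ are flat. By Markov's inequality this has probability at least
$3/4$. Let
\[
G=\Big\{k:\ \sum_{w\text{ regular},\ \xi(w)=k}q_w\ge\tfrac14M^{-n}\Big\}.
\]
The event $\xi\in G$ has probability at least $1/2$, so the entropy of $\xi$ is
at most $\log2+\frac12\log\#G+\frac12n$. Hence $\#G=M^{n-o(n)}$.

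3. Choose $k'\in\{0,\dots,M^n-1\}$ uniformly, and let $X$ be the least number
of base $M$ digits in which $k'$ differs from an element of $G$. The bounded
differences inequality \cite{McD} gives
\[
M^{-n}\#G=\PP(X=0)\le\exp\big(-2(\mathbb EX)^2/n\big),
\]
so $\mathbb EX=o(n)$. For large $n$, at least half of all $k'$ thus have
$X\le\eps n/(\ell+1)$. Fix such a $k'$ and a nearest $k\in G$. Then
\[
k'-k=\sum_{j\in D}e_jM^j,\qquad |e_j|\le M-1,\qquad \#D\le\frac{\eps n}{\ell+1}.
\]

4. To each regular $w$ with $\xi(w)=k$ assign the word $w'$ with $a_{w'}=a_w$
and $b_{w'}=b_w+k'-k \bmod M^n$. This assignment is injective, and
$\xi(w')=k'$. Perform the addition digit by digit; all carries lie in
$\{-1,0,1\}$. A nonzero carry leaves a place $j\notin D$ only if the same carry
entered it and $b^{(j)}=M-1$ (for the carry $1$) or $b^{(j)}=0$ (for the carry
$-1$). So if the $j$-th digit changes, then either $D$ meets $[j-\ell,j]$ or
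$j$ is flat. At most $2\eps n$ digits change, and
$p_{w'}\ge p_{\min}^{2\eps n}p_w$. It follows that
\[
\sum_{w':\ \xi(w')=k'}p_{w'}\ge\tfrac14\,p_{\min}^{2\eps n}M^{(s-1)n}.
\]
The left side is a sum of $O(1)$ terms $W_n(k'')$ with $k''\equiv k'$ modulo
$M^n$. We have at least $M^n/2$ residues $k'$, and $\eps$ is arbitrary. This
proves T($\beta$).
\end{proof}

\begin{lemma}\label{lem:Tgen}
For any array with $s>1$, {\rm T($\beta$)} holds for all $\beta$ outside a set
of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Divide the admissible words of length $r$ into four classes according to the
parities of $a_w$ and $b_w$. Some class has total weight $P_r\ge M^{sr}/4$, and
its squares are pairwise disjoint. Let $\nu_r$ be the self-similar measure
defined by the maps $\varphi_w$ and the weights $p_w/P_r\le1/P_r$, with $w$ in
this class. Its dimension is at least $\frac1r\log P_r$, which tends to $s$. By
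Fact \ref{fact:ac}, for $\beta$ outside a set of dimension zero,
$\pi_\beta\nu_r$ is absolutely continuous for all large $r$.

Fix such a $\beta$ and $\lambda'<s-1$, and take a large $r$ with
$\frac1r\log P_r>1+\lambda'$. By Lebesgue's differentiation theorem there is
$c>0$ such that, for large $n$, at least $cM^n$ intervals $M^{-n}[k,k+1)$ have
$\pi_\beta\nu_r$-mass at least $cM^{-n}$. If $r$ divides $n$, this mass is at
most
\[
P_r^{-n/r}\sum_{|k'-k|\le|\beta|+2}W_n(k').
\]
So for large multiples $n$ of $r$, each of these $k$ is within bounded distance
of some $k'$ with $W_n(k')\ge M^{\lambda'n}$.
\end{proof}

\subsection{Robustness}\label{sec:robust}

In Sections \ref{sec:robust}--\ref{sec:dichotomy} we fix an irrational $\beta$,
an array with $s>1$ that satisfies T($\beta$), and intervals $I,J$ as in
\eqref{eq:IJ} with the following covering property:
\begin{equation}\label{eq:cover}
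\#\{d\in\Sigma:\ p_d>0,\ \psi_d(x)\in I\}\ge2\qquad\text{for all }x\in J.
\end{equation}
We also fix $\delta\in(0,1]$ such that $J$ contains the closed
$\delta$-neighbourhood of $I$. By \eqref{eq:cover} all $\zeta_n$ are positive.
By \eqref{eq:cocycle} and Fekete's lemma we may define
\[
\Lambda=\lim_{n\to\infty}\frac1n\log\zeta_n=\sup_n\frac1n\log\zeta_n
\le\lambda(\beta)\le s-1 .
\]

The margin between $I$ and $J$ lets us use one family of squares for all the
lines in a thin strip.

\begin{lemma}\label{lem:robust}
Let $Q$ be an interval of length at most $\delta M^{-n}$ which meets $J$. Let
$C_n(Q)$ be the set of admissible $w\in\Sigma^n$ with $\psi_w(Q)\subset J$. For
$w\in C_n(Q)$ put $\omega_w=p_w/\sum_{v\in C_n(Q)}p_v$. Then
$\omega_w\le1/\zeta_n$, and for $x\in Q\cap J$ and $m\ge1$,
\begin{equation}\label{eq:jensen}
\log Z_{n+m}(x)\ge\log Z_n(x)+\sum_{w\in C_n(Q)}\omega_w\log Z_m(\psi_w(x)).
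\end{equation}
\end{lemma}

\begin{proof}
Let $x\in Q\cap J$. If $\psi_w(x)\in I$ then $\psi_w(Q)\subset J$. Hence
$\sum_{v\in C_n(Q)}p_v\ge Z_n(x)\ge\zeta_n$. Since $p_w\le1$, the first claim
follows. By \eqref{eq:cocycle} we also get
$Z_{n+m}(x)\ge Z_n(x)\sum_w\omega_wZ_m(\psi_w(x))$, and Jensen's inequality
gives \eqref{eq:jensen}.
\end{proof}

Condition T gives good lines everywhere in $J$.

\begin{lemma}\label{lem:local}
Let $\lambda_1<s-1$ and $G_h=\{x:Z_h(x)\ge M^{\lambda_1h}\}$. There is
$\kappa>0$ such that, for infinitely many $h$, every interval $S\subset J$ of
length at least $\delta/M$ satisfies $|G_h\cap S|\ge3\kappa|S|$.
\end{lemma}

\begin{proof}
Fix $\lambda'\in(\lambda_1,s-1)$ and let $n$ be one of the integers given by
T($\beta$). Let $W_n(k)\ge M^{\lambda'n}$. Cut $[k,k+1)$ into
$C=\lceil2/|I|\rceil$ equal intervals. For one of them, say $Y$, the words with
$c_w\in Y$ have total weight at least $M^{\lambda'n}/C$. The points $x$ with
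$M^nx-Y\subset I$ form an interval of length at least $M^{-n}|I|/2$, and it
lies in the set
\[
G=\{x:Z_n(x)\ge M^{\lambda'n}/C\}\subset\Delta .
\]
The intervals obtained from different $k$ have bounded overlap. So $|G|\ge c'$,
where $c'>0$ does not depend on $n$.

Fix $m$ with $M^{-m}|\Delta|<\delta/(2M)$, and let $x_0$ be the midpoint of
$S$. By \eqref{eq:cover} some admissible $v\in\Sigma^m$ has $\psi_v(x_0)\in I$.
Then $\psi_v^{-1}(G)\subset\psi_v^{-1}(\Delta)\subset S$. On $\psi_v^{-1}(G)$
we have
\[
Z_{m+n}\ge p_{\min}^mM^{\lambda'n}/C\ge M^{\lambda_1(m+n)}
\]
if $n$ is large. Take $h=m+n$ and $3\kappa=c'M^{-m}/|J|$.
\end{proof}

\subsection{Entropy growth on the worst lines}

Let $n'$ be the least integer with $2^{-n'}\le\delta M^{-n}$, and write
$H_n(\theta)=H(\theta,\D_{n'})$. Note that $n'\ge n$ and $n'\log2=n+O(1)$.

\begin{lemma}\label{lem:entropy}
Suppose that $0<\Lambda<s-1$. There are $\eta,\gamma>0$ such that the following
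holds for all large $n$. If $\theta$ is a probability measure on $J$, $\sigma$
is a probability measure on $[-|J|,|J|]$, and
\[
\int\log Z_n\,d\theta\le(\Lambda+\eta)n,\qquad H_n(\sigma)\ge\Lambda n/2,
\]
then $H_n(\theta*\sigma)\ge H_n(\theta)+\gamma n$.
\end{lemma}

\begin{proof}
1. \emph{Constants.} Fix $\lambda_1\in(\Lambda,s-1)$, take $\kappa$ from Lemma
\ref{lem:local}, and put
\[
\kappa_1=\kappa(\lambda_1-\Lambda)/2,\qquad \eta=\kappa_1\Lambda/30 .
\]
Choose $h$ as in Lemma \ref{lem:local} and so large that
$\log\zeta_h\ge(\Lambda-\eta)h$. Choose $\ell\ge2$ with
$4M^{2h}2^{-\ell}\le\kappa$. Choose $\eps<\min(1/2,\Lambda/20)$ so small that a
probability vector of length $2^\ell$ and entropy greater than
$(1-\eps)\log2^\ell$ is within $\kappa$ of the uniform one in total variation.
Let $\gamma$ be given by Fact \ref{fact:inverse} for these $\eps,\ell$. Below,
$O(1)$ may depend on all these constants, but not on $n,\theta,\sigma$.

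Suppose the conclusion fails for a large $n$. Then Fact \ref{fact:inverse}
applies with $N=n'$ and gives sets $\mathcal U,\mathcal A$.

2. \emph{There are many uniform levels.} The differences
$H(\sigma,\D_{k+\ell})-H(\sigma,\D_k)$ for $1\le k\le N$ add up to at least
$\ell H_n(\sigma)-O(1)$. Each is at most $\ell\log2$, and for $k\in\mathcal A$
it is at most $2\eps\ell\log2$. Hence
\[
\Lambda n/2\le H_n(\sigma)\le(\#\mathcal U+3\eps N)\log2+O(1),
\]
and so $\#\mathcal U\cdot\log2\ge\Lambda n/4$ for large $n$. Define the integer
$j(k)$ by
\[
\delta M^{-j(k)-1}<2^{-k}\le\delta M^{-j(k)}.
\]
For $1\le k\le N$ we have $-O(1)\le j(k)\le n$, and each value is taken at most
$2/\log2$ times. Call $j\in\{1,\dots,n-h\}$ \emph{uniform} if $j=j(k)$ for some
$k\in\mathcal U$. For large $n$ there are at least $\Lambda n/10$ uniform $j$.

3. \emph{Each uniform level gives extra growth.} Put
$L_j=\int\log Z_j\,d\theta$. By \eqref{eq:cocycle},
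$L_{j+h}-L_j\ge\log\zeta_h$ for every $j\ge1$. We claim that
\begin{equation}\label{eq:gain}
L_{j+h}-L_j\ge\log\zeta_h+\kappa_1h\qquad\text{if $j$ is uniform.}
\end{equation}
Let $j=j(k)$ with $k\in\mathcal U$. Integrating \eqref{eq:jensen} gives
\begin{equation}\label{eq:integrated}
L_{j+h}-L_j\ge\sum_{Q\in\D_k}\theta(Q)\sum_{w\in C_j(Q)}\omega_w
\int\log Z_h\,d(\psi_w\theta_Q).
\end{equation}
The image measures $\psi_w\theta_Q$ live on $J$, so every integral on the right
is at least $\log\zeta_h$.

Now let $H(\theta_Q,\D_{k+\ell})>(1-\eps)\log2^\ell$ and $w\in C_j(Q)$. The
interval $S=\psi_w(Q)\subset J$ is longer than $\delta/M$, so
$|G_h\cap S|\ge3\kappa|S|$. Cut $S$ into $2^\ell$ equal pieces. The function
$Z_h$ is a combination of $M^{2h}$ indicators of intervals, so it is constant on
all but $4M^{2h}\le\kappa2^\ell$ of the pieces. Hence at least $2\kappa2^\ell$
pieces lie inside $G_h$. By the choice of $\eps$,
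$(\psi_w\theta_Q)(G_h)\ge\kappa$. On $G_h$ we have
\[
\log Z_h\ge\lambda_1h\ge\log\zeta_h+(\lambda_1-\Lambda)h .
\]
So for such $Q$ the integrals in \eqref{eq:integrated} are at least
$\log\zeta_h+2\kappa_1h$. These $Q$ carry more than half of $\theta$, and
\eqref{eq:gain} follows.

4. \emph{Summation.} By \eqref{eq:cocycle}, $L_j\le L_n+O(1)$ for $n-h<j\le n$.
Therefore
\begin{align*}
hL_n+O(1)&\ge\sum_{j=1}^{n-h}(L_{j+h}-L_j)\\
&\ge(n-h)(\Lambda-\eta)h+\frac{\Lambda n}{10}\kappa_1h
=(\Lambda+2\eta)hn-O(1).
\end{align*}
For large $n$ this contradicts $L_n\le(\Lambda+\eta)n$.
\end{proof}

\subsection{The dichotomy}\label{sec:dichotomy}

\begin{proposition}\label{prop:dichotomy}
Under the assumptions of Section \ref{sec:robust}, either $\Lambda\le0$ or
$\Lambda=s-1$.
\end{proposition}

\begin{proof}
Suppose that $0<\Lambda<s-1$. Take $\eta,\gamma$ from Lemma \ref{lem:entropy};
we may assume $\gamma\le1$. For a probability measure $\theta$ on $J$ put
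\[
\Phi_n(\theta)=H_n(\theta)-\frac2\eta\int\log Z_n\,d\theta,\qquad
\Phi_n=\sup_\theta\Phi_n(\theta)<\infty .
\]
A point mass at a minimum of $Z_n$ on $J$ shows that
\begin{equation}\label{eq:lower}
\Phi_n\ge-\frac2\eta\log\zeta_n\ge-\frac2\eta\Lambda n .
\end{equation}

1. \emph{Subadditivity.} Fix $n,m$ and $\theta$. For $Q\in\D_{n'}$ with
$\theta(Q)>0$ define
\[
\rho_Q=\sum_{w\in C_n(Q)}\omega_w\,\psi_w\theta_Q,\qquad
e_Q=H(\theta_Q,\D_{(n+m)'}),
\]
\[
B_Q=e_Q-\frac2\eta\int\log Z_m\,d\rho_Q .
\]
Here $\rho_Q$ is a probability measure on $J$. The chain rule for entropy and
\eqref{eq:jensen} give
\begin{equation}\label{eq:chain}
\Phi_{n+m}(\theta)\le\Phi_n(\theta)+\sum_Q\theta(Q)B_Q .
\end{equation}
For $w\in\Sigma^n$, the map $\psi_w$ sends $\D_{(n+m)'}$ to a partition into
equal intervals whose length is within a factor $2$ of $2^{-m'}$. Hence
\begin{equation}\label{eq:eQ}
e_Q=H_m(\psi_w\theta_Q)+O(1)\qquad\text{for every }w\in C_n(Q).
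\end{equation}
By concavity of entropy $e_Q\le H_m(\rho_Q)+O(1)$, so $B_Q\le\Phi_m+O(1)$. Thus
$\Phi_{n+m}\le\Phi_n+\Phi_m+O(1)$. Together with \eqref{eq:lower}, this shows
that $\Phi_n/n$ has a finite limit.

2. \emph{Strict subadditivity.} Let $n$ be large and separated, and take $m=n$.
We claim that for every $\theta$ and $Q$,
\begin{equation}\label{eq:strict}
B_Q\le\Phi_n-\gamma n+O(1).
\end{equation}
If $\int\log Z_n\,d\rho_Q>(\Lambda+\eta)n$, then $e_Q\le n+O(1)$ gives
$B_Q\le-n-\frac2\eta\Lambda n+O(1)$, and \eqref{eq:strict} follows from
\eqref{eq:lower}.

Otherwise there is $v\in C_n(Q)$ for which $\theta'=\psi_v\theta_Q$ satisfies
$\int\log Z_n\,d\theta'\le(\Lambda+\eta)n$. Since $\psi_w=\psi_v+c_v-c_w$, we
have $\rho_Q=\theta'*\sigma$, where $\sigma$ puts mass $\omega_w$ at
$c_v-c_w\in[-|J|,|J|]$. As $n$ is separated, each interval of $\D_{n'}$ contains
these points for at most $2M+1$ words $w$. Also $\omega_w\le1/\zeta_n$. So
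\[
H_n(\sigma)\ge\log\zeta_n-\log(2M+1)\ge\Lambda n/2 .
\]
By \eqref{eq:eQ} and Lemma \ref{lem:entropy},
$e_Q\le H_n(\rho_Q)-\gamma n+O(1)$. Hence
$B_Q\le\Phi_n(\rho_Q)-\gamma n+O(1)$, which proves \eqref{eq:strict}.

By \eqref{eq:chain}, \eqref{eq:strict} and Lemma \ref{lem:sep},
$\Phi_{2n}\le2\Phi_n-\gamma n+O(1)$ for infinitely many $n$. This is impossible,
since $\Phi_n/n$ has a finite limit.
\end{proof}

\subsection{The proof}

For $\vartheta\in[0,1]$, let $\mathbf p^\vartheta$ be the array obtained by
raising the nonzero entries of $\mathbf p$ to the power $\vartheta$. Thus
$\mathbf p^0$ is the supporting carpet and $\mathbf p^1=\mathbf p$. The number
\eqref{eq:s} for $\mathbf p^\vartheta$ is some $s(\vartheta)\ge s>1$.

Let $\mathcal N$ be the union of $\Q$ and of the exceptional sets given by
Lemma \ref{lem:Tgen} for the arrays $(\mathbf p^{\otimes r})^\vartheta$, with
$r\ge1$ and $\vartheta$ rational. It has Hausdorff dimension zero.

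Let $\beta$ be as in part i) or part ii) of Theorem \ref{thm:growth}. In both
cases the supporting carpet satisfies A($\beta$): in case i) it is the
homogeneous model with $p=1$, which is covered by \cite[Section 4.5]{RS1}. Let
$I,J,r$ be the data of this condition. By Section \ref{sec:self} we may replace
$M$ by $M^r$ and $\mathbf p$ by $\mathbf p^{\otimes r}$. Then \eqref{eq:cover}
holds for every $\mathbf p^\vartheta$. For rational $\vartheta$ the array
$\mathbf p^\vartheta$ also satisfies T($\beta$), by Lemma \ref{lem:Tpos} in
case i) and by the choice of $\mathcal N$ in case ii).

Let $\Lambda(\vartheta)$ be the rate of $\mathbf p^\vartheta$ for these $I,J$.
For rational $\vartheta$, Proposition \ref{prop:dichotomy} gives
\begin{equation}\label{eq:jump}
\Lambda(\vartheta)>0\quad\Longrightarrow\quad
\Lambda(\vartheta)=s(\vartheta)-1\ge s-1 .
\end{equation}
Choose an integer $N$ with $\frac1N\log(1/p_{\min})<s-1$. Increasing
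$\vartheta$ by $1/N$ multiplies each term of $Z_n$ by at least
$p_{\min}^{n/N}$, so
\begin{equation}\label{eq:step}
\Lambda(\vartheta+1/N)>\Lambda(\vartheta)-(s-1).
\end{equation}
By \eqref{eq:cover}, $\Lambda(0)\ge\log2>0$. Using \eqref{eq:jump} and
\eqref{eq:step} alternately, we get $\Lambda(k/N)\ge s-1$ for $k=0,1,\dots,N$.
Hence $\lambda(\beta)\ge\Lambda(1)\ge s-1$. The opposite inequality always
holds, and Theorem \ref{thm:growth} is proved.\qed

\subsection{Examples}\label{sec:examples}

\emph{The random Sierpi\'nski carpet.} By \cite[Section 4.5]{RS1}, this model
satisfies A($\beta$) for all $\beta\ne0$ when $p>1/2$. The case $p=1$ is the
hypothesis of Theorem \ref{thm:zeros}, and \eqref{eq:s} reads $p>3/8$.

\medskip

\emph{Infinitely many exceptional slopes.} Let $M=2$ and
$p_{i,j}=\varrho_i\varrho_j$, where $\varrho_0=0.95$ and $\varrho_1=0.5$. Then
$\sum p_d=1.45^2>2$, so Theorem \ref{thm:main} applies. We show that almost
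surely $\pi_\beta(E)$ contains no interval for $\beta=2^k$, $k\ge0$.

Let $e_n^\beta(x)$ be the expected number of $w\in\mathcal E_n$ with
$x\in\pi_\beta(K_w)$. It suffices to show that $e_n^\beta(x)\to0$ for all
dyadic rationals $x$, for then $\pi_\beta(E)$ almost surely misses all of them.
For $\beta=1$, the function $e_n=e_n^1$ vanishes outside $[0,2]$, and
\[
e_{n+1}(0)=\varrho_0^2e_n(0),\qquad e_{n+1}(2)=\varrho_1^2e_n(2),
\]
\[
e_{n+1}(1)=2\varrho_0\varrho_1e_n(1)+\varrho_0^2e_n(2)+\varrho_1^2e_n(0).
\]
The numbers $\varrho_0^2$, $\varrho_1^2$ and $2\varrho_0\varrho_1$ are less
than $1$, so $e_n\to0$ at the integers. The same follows at every dyadic
rational $x$, because $\psi_w(x)$ is an integer for all long $w$.

For $\beta=2^k$ and $n\ge k$, assign to $w\in\Sigma^n$ the word $w'\in\Sigma^n$
with $a_{w'}=a_w$ and $b_{w'}=\lfloor2^{-k}b_w\rfloor$. This map is at most
$2^k$-to-one, and $p_w\le p_{w'}$. If $2^nx-2^ka_w-b_w\in[0,2^k+1]$, then
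$2^{n-k}x-a_{w'}-b_{w'}\in[0,2]$. Hence
$e_n^\beta(x)\le2^ke_n(2^{-k}x)\to0$.

\section{Smooth functions, proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

There are too many $C^1$ functions for the union bound used in \cite{RS1}. We
therefore find a subtree of the percolation with a covering property that
concerns straight lines only, and then follow curves down this tree. Covering
properties of this kind are familiar from blenders \cite{BD} and from the
recurrent compact sets of Moreira and Yoccoz \cite{MY}. The subtree comes from
a fixed point argument in the style of \cite{CCD,DM}.

\subsection{Rich words}

Fix $\beta\ne0$ and $0<\tau<\lambda(\beta)$. By \eqref{eq:cocycle} we can choose
$I,J,r$ and a number $B>M^{\tau r}$ with $\zeta_r\ge2B$. Write $I_\delta$ for
the closed $\delta$-neighbourhood of $I$, and now fix $\delta>0$ with
$I_{3\delta}\subset J$. Let
\[
V_k(x)=\#\{w\in\mathcal E_{kr}:\psi_w(x)\in I_\delta\},
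\]
and let $\mathcal V_k$ be the event that $V_k(x)\ge B^k$ for all $x\in J$. Let
$X_k\subset J$ be a $\delta M^{-kr}$-dense set with at most $CM^{kr}$ points.
The next lemma is the induction of \cite{FG,RS1}.

\begin{lemma}\label{lem:RS}
There is $\rho>0$ such that $\PP(\mathcal V_k)\ge2\rho$ for all large $k$.
\end{lemma}

\begin{proof}
Condition on the first $kr$ levels, and suppose that $\mathcal V_k$ holds. Let
$y\in X_{k+1}$. For each $w$ counted by $V_k(y)$, consider the number of
$v\in\Sigma^r$ such that $wv$ is retained and $\psi_{wv}(y)\in I$. These
variables are independent, lie in $[0,M^{2r}]$ and have means
$Z_r(\psi_w(y))\ge2B$. By Hoeffding's inequality \cite{Hoe}, their sum is less
than $BV_k(y)$ with probability at most $\exp(-B^kM^{-4r})$.

If this happens for no $y\in X_{k+1}$, then $\mathcal V_{k+1}$ holds. Indeed,
$\psi_{wv}(y)\in I$ implies $\psi_{wv}(x)\in I_\delta$ when
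$|x-y|\le\delta M^{-(k+1)r}$. So $\mathcal V_{k+1}$ fails with conditional
probability at most
\[
\eps_k=CM^{(k+1)r}\exp(-B^kM^{-4r}).
\]
Choose $k_0$ with $\sum_{k\ge k_0}\eps_k\le1/2$. With positive probability all
admissible words of length $k_0r$ are retained. In that case
$V_{k_0}\ge Z_{k_0r}\ge B^{k_0}$ on $J$, and with conditional probability at
least $1/2$ all the events $\mathcal V_k$ with $k\ge k_0$ hold.
\end{proof}

Fix $k$ so large that $\PP(\mathcal V_k)\ge2\rho$ and, with $R=kr$,
\begin{equation}\label{eq:k}
\rho B^k/2\ge M^{\tau R},\qquad CM^R\exp(-\rho^2B^k/2)\le1/2 .
\end{equation}
Let $\mathcal G_0$ be the sure event. Let $\mathcal G_{n+1}$ be the event that
for every $x\in J$, at least $M^{\tau R}$ words $v\in\mathcal E_R$ have
property $\mathcal G_n$ and satisfy $\psi_v(x)\in I_{2\delta}$. Each of these
events depends on finitely many coins, and by induction they decrease. Put
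$\mathcal G=\bigcap_n\mathcal G_n$, and call a word \emph{rich} if it has
property $\mathcal G$.

\begin{lemma}\label{lem:rich}
We have $\PP(\mathcal G)\ge\rho$. On $\mathcal G$, for every $x\in J$ there are
at least $M^{\tau R}$ rich words $v\in\mathcal E_R$ with
$\psi_v(x)\in I_{2\delta}$.
\end{lemma}

\begin{proof}
Assume that $\PP(\mathcal G_n)\ge\rho$. Condition on the first $R$ levels, and
suppose that $\mathcal V_k$ holds. For $y\in X_k$, the words counted by
$V_k(y)$ have property $\mathcal G_n$ independently, each with probability at
least $\rho$. By Hoeffding's inequality, fewer than $\rho B^k/2$ of them have
it with probability at most $\exp(-\rho^2B^k/2)$. By \eqref{eq:k}, with
probability at least $1/2$ this happens for no $y\in X_k$. Then
$\mathcal G_{n+1}$ holds, because $X_k$ is $\delta M^{-R}$-dense. So
$\PP(\mathcal G_{n+1})\ge\rho$, and the first claim follows by induction. The
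second holds because the $\mathcal G_n$ decrease and $\mathcal E_R$ is finite.
\end{proof}

\subsection{Following a level curve}

\begin{lemma}\label{lem:curve}
Suppose that $\mathcal G$ holds. Let $g$ be a $C^1$ function on a neighbourhood
of $K$, with $g(0,0)=0$ and $|\nabla g-(\beta,1)|\le\delta M^{-R}/2$ on $K$.
Then $\dimH(E\cap g^{-1}(y))\ge\tau$ for every $y\in J$.
\end{lemma}

\begin{proof}
For a word $u$ put $x_u=M^{|u|}(y-g(o_u))$. Call $u$ \emph{active} if it is
retained and rich, $R$ divides $|u|$, and $x_u\in J$. The empty word is active.
For $v\in\Sigma^R$ we have
\[
x_{uv}-\psi_v(x_u)
=M^{|u|+R}\big(\pi_\beta(o_{uv}-o_u)-g(o_{uv})+g(o_u)\big).
\]
Since $|o_{uv}-o_u|\le\sqrt2M^{-|u|}$, the right side has absolute value at
most $\delta$. Apply Lemma \ref{lem:rich} below an active word $u$, with
$x=x_u$. As $I_{3\delta}\subset J$, we find at least $M^{\tau R}$ active words
$uv$ with $v\in\Sigma^R$.

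Every infinite chain of active words determines a point of $E$ at which $g=y$.
Give the empty word mass $1$, and divide the mass of each active word equally
among its active successors. This defines a probability measure on
$E\cap g^{-1}(y)$. A word of length $jR$ receives mass at most $M^{-\tau jR}$,
and a ball of radius $M^{-jR}$ meets a bounded number of squares of that level.
The mass distribution principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
It is enough to treat one rational $\tau>0$. Each $\beta$ with
$\lambda(\beta)>\tau$ has its own $J,\delta,R$ and $\mathcal G$. The open
intervals with centers $\beta$ and radii $\delta M^{-R}/4$ cover the set
$\{\lambda>\tau\}$. Choose a countable subcover. Almost surely the conclusion
of Lemma \ref{lem:01} holds for all the corresponding events $\mathcal G$. Fix
such a realization.

Let $f$ and $z$ be as in the theorem. After multiplying $f$ by a constant,
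$\nabla f(z)=(\beta',1)$ with $\lambda(\beta')>\tau$. Let $\beta$ be the center
of an interval of the subcover that contains $\beta'$. Then
$|\nabla f-(\beta,1)|\le\delta M^{-R}/2$ on an open neighbourhood of $z$. This
neighbourhood contains a square $K_w$ with $w$ retained and rich. Apply Lemma
\ref{lem:curve} to $E^w$ and to
\[
g=M^{|w|}\big(f\circ\varphi_w-f(o_w)\big).
\]
We obtain $\dimH(E\cap f^{-1}(y))\ge\tau$ for all $y\in f(o_w)+M^{-|w|}J$.
\end{proof}

\section{All projections at once, proof of Theorems \ref{thm:main} and
\ref{thm:zeros}}\label{sec:final}

\subsection{Orthogonal projections}

Let $\Theta$ consist of $0$ and of all $\beta$ for which A($\beta$) fails. As
noted in \cite[Section 4.3]{RS1}, Condition A is open: if we enlarge $I$
slightly, the inequality $\zeta_r\ge2$ survives a small change of $\beta$. So
$\Theta$ is closed. By Theorem \ref{thm:growth}, it is contained in $\Q$ under
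the hypothesis of Theorem \ref{thm:main}, and it has Hausdorff dimension zero
under that of Theorem \ref{thm:zeros}.

Fix a realization for which $\dimH E=s$ and the conclusion of Theorem
\ref{thm:smooth} holds. For $\beta\notin\Theta$ we have $\lambda(\beta)>0$.
Taking $f=\pi_\beta$, we see that $\pi_\beta(E)$ contains an interval.

\subsection{Radial and co-radial projections}

Keep the same realization and let $t\in\R^2$. The set
\[
Y_t=t+\{(x,y):\ xy=0\ \text{ or }\ x/y\in\Theta\ \text{ or }\ -y/x\in\Theta\}
\]
is covered by two smooth images of $\Theta\times\R$, so it has Hausdorff
dimension $1$. Since $s>1$, there is a point $z=t+(x,y)$ in $E\setminus Y_t$.

Near $z$, both the distance from $t$ and the polar angle around $t$ are smooth
functions. Their gradients at $z$ are nonzero multiples of $(x,y)$ and of
$(-y,x)$. The ratios $x/y$ and $-y/x$ lie outside $\Theta$, so Theorem
\ref{thm:smooth} applies to both functions. Hence ${\rm CProj}_t(E)$ and
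${\rm Proj}_t(E)$ contain intervals. The hypothesis of Theorem \ref{thm:zeros}
for the random Sierpi\'nski carpet was checked in Section \ref{sec:examples},
so both theorems are proved.\qed

\end{document}
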